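\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\def\R{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\eps{{\varepsilon}}
\def\om{{\omega}}
\def\dist{{\mathrm{dist}}}
\def\Capa{{\mathrm{cap}}}
\def\emp{{\emptyset}}
\def\II{{{\mathcal I}}}

\title[A short proof of the Altaf--Cs\"ornyei theorem]{A short proof of the Altaf--Cs\"ornyei theorem on functions whose image has positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d\ge2$. Altaf and Cs\"ornyei proved, under mild regularity assumptions on $\om$, that the condition $\int_0^1\om(r)^{-1/d}\,dr=\infty$ is necessary and sufficient for all real functions on subsets of $\R^d$ with modulus of continuity $\om$ to have null image. They deduced this from a general result on metric embeddings.

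We give a short direct proof. We choose one dyadic interval by minimizing a simple functional, and apply the Sobolev inequality to one explicit function. The proof works for every convex $\om$, so the assumption that $\om(r)/r^d$ is decreasing can be dropped. The same choice of interval also gives a short proof of the general geometric result behind their embedding theorems.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Sard and Choquet: a brief history}
By the theorem of Morse \cite{Morse} and Sard \cite{Sard}, the critical values of a $C^d$ function $f\colon\R^d\to\R$ form a null set. Whitney's example \cite{Whitney} shows that $C^{d-1}$ is not enough when $d\ge2$, and Bates \cite{Bates} proved that $C^{d-1,1}$ is. In the plane the result of Bates has a purely metric explanation. On its critical set a $C^{1,1}$ function has modulus of continuity $\lesssim r^2$, and this alone forces the image to be null.

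Here and below, $f\colon A\to\R$ has \emph{modulus of continuity} $\om$ if $|f(a)-f(b)|\le\om(|a-b|)$ for all $a,b\in A$. One is led to the following question.

\begin{problem}\label{qsard}
Which moduli of continuity force a real function defined on a subset of $\R^d$ to have null image?
\end{problem}

Choquet \cite{Choquet} claimed that in the plane no $\om$ with $\om(r)/r^2\to\infty$ as $r\to0$ has this property. Cs\"ornyei announced that this fails for $\om(r)=r^2|\log r|$, and the correct answer was found by Altaf and Cs\"ornyei \cite{AC}. We refer to their introduction for this history.

\subsection{The theorem and its proof}
The purpose of this paper is to give a simple proof of the following.

\begin{theorem}\label{our}
Let $d\ge2$, and let $\om\colon[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $\om(0)=0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $f(A)$ is null whenever $A\subset\R^d$ and $f\colon A\to\R$ has modulus of continuity $\om$.
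\item $\int_0^1\om(r)^{-1/d}\,dr=\infty$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2]{AC}, where it is assumed in addition that $\om(r)/r^d$ is decreasing. We know of no earlier proof other than the one in \cite{AC}.

The difficult implication is (ii)$\implies$(i), and the idea is as follows. To each dyadic interval $I$ we attach a function $u_I$, which is positive on a neighbourhood $C_I$ of $f^{-1}(I)$. If the integral diverges, then for some $I$ the set $C_I$ is almost filled, at all scales simultaneously, by the sets $C_J$ of its subintervals. On these smaller sets $u_I$ is nearly flat. So $\int_{C_I}|\nabla u_I|$ is smaller than the Sobolev inequality allows.

Several ingredients come from \cite{AC}: our sets $C_I$ are a version of theirs, and so is the plan of comparing the least values of $2^n|C_I|$ in different generations by means of isoperimetry. The formula for $u_I$ is that of McShane's extension \cite{McShane}, and minimizing with a small penalty is a familiar device, as in Ekeland's variational principle \cite{Ekeland}. What is new is the choice of a single interval that is good for all scales, and the gradient estimate for $u_I$. Together they replace the annuli and the seven bounded growth properties of \cite[Section 2]{AC}, the minimal perimeter of \cite[Section 4.2]{AC}, and the selection of scales in \cite[Section 4.4]{AC}.

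In Section \ref{choice} we choose the interval, and in Section \ref{mainproof} we prove (ii)$\implies$(i). The converse is in Section \ref{cantor}. These three parts form a complete proof of Theorem \ref{our}.

\subsection{Embeddings into $\R^d$}
Altaf and Cs\"ornyei also ask when a space with a general distance function can be mapped into a bounded part of $\R^d$ so that no distance decreases. Their necessary condition \cite[Theorem 7]{AC} is an immediate consequence of a geometric statement about families of sets in $\R^d$, \cite[Proposition 6]{AC}. We do not need this statement for Theorem \ref{our}, but our choice of interval shortens its proof as well. We state it as Proposition \ref{propo}, and prove it in Sections \ref{general} and \ref{reverse}.

\begin{notation}
Throughout, $d\ge2$. We write $|S|$ for the Lebesgue measure of $S$ and $B(S,r)$ for its open $r$-neighbourhood. For $n\ge0$, $\II_n$ is the set of open dyadic subintervals of $(0,1)$ of length $2^{-n}$, and $\II=\bigcup_n\II_n$. In the proof of Theorem \ref{our}, the constants implied by $\lesssim$ depend only on $d$.

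We use two standard facts; see \cite[Sections 3.1 and 4.5]{EG}. A locally Lipschitz function is differentiable a.e., and its gradient vanishes a.e.\ on each level set. A compactly supported Lipschitz function $u$ on $\R^d$ satisfies the Sobolev inequality $\|u\|_{d/(d-1)}\lesssim\|\nabla u\|_1$, and hence
\begin{equation}\label{sob}
h\,|\{u\ge h\}|^{1-1/d}\lesssim\int|\nabla u|\qquad\text{for every }h>0.
\end{equation}
\end{notation}

\section{Choosing an interval}\label{choice}

We say that bounded measurable sets $C_I\subset\R^d$, $I\in\II$, form a \emph{nested family} if $C_J\subset C_I$ when $J\subset I$, and $C_I\cap C_J=\emp$ when $I\cap J=\emp$. For such a family put
$$U_m:=\bigcup_{J\in\II_m}C_J.$$

\begin{lemma}\label{select}
Let $\{C_I\}$ be a nested family, let $t_0,t_1,\ldots\ge0$ satisfy $\sum_i2^{i/d}t_i=\infty$, and let $\eps>0$. Then there are $n\ge0$ and $I\in\II_n$ such that, with
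$$V:=|C_I|,\qquad s_m:=\sum_{i=n}^{m-1}2^{(i-n)/d}t_i,$$
the following hold for every $m\ge n$:
\begin{enumerate}[(a)]
\item $2^{m-n}|C_J|\ge V-\eps s_mV^{1-1/d}$ for every $J\in\II_m$;
\item $|C_I\setminus U_m|\le\eps s_mV^{1-1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\in\II_m$ let
$$\Phi(J):=(2^m|C_J|)^{1/d}+\frac{\eps}{d}\sum_{i<m}2^{i/d}t_i.$$
The second term tends to infinity with $m$, and each $\II_m$ is finite. So $\Phi$ attains its minimum over $\II$, say at $I\in\II_n$.

Let $m\ge n$ and $J\in\II_m$, and put $x=V^{1/d}$, $y=(2^{m-n}|C_J|)^{1/d}$. The inequality $\Phi(I)\le\Phi(J)$ says that $x-y\le\eps s_m/d$. Since $x^d-y^d\le dx^{d-1}(x-y)$ for all $x,y\ge0$, this gives (a). Averaging (a) over the $2^{m-n}$ intervals $J\in\II_m$ inside $I$ gives (b).
\end{proof}

\section{Proof of (ii)$\implies$(i) in Theorem \ref{our}}\label{mainproof}

\subsection{Beginning of the proof}
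Assume (ii), and let $f\colon A\to\R$ be a function with modulus of continuity $\om$ whose image is not null. Note that $\om$ is a homeomorphism of $[0,\infty)$.

We may assume that $A$ is bounded and then, extending $f$ by continuity, that $A$ is compact. So $Y=f(A)$ is a compact set of positive measure. The function $\varphi(t)=|Y\cap(-\infty,t]|$ is $1$-Lipschitz. It is constant on the closure of each component of $\R\setminus Y$, so it maps $Y$ onto $[0,|Y|]$. Replacing $f$ by $\varphi\circ f/|Y|$ and $\om$ by $\om/|Y|$, we may assume that $f(A)=[0,1]$.

Put $\sigma(r):=2\om(2r)$. Since $|a-b|\le2\max(|x-a|,|x-b|)$, we have
\begin{equation}\label{half}
|f(a)-f(b)|\le\tfrac12\max\big(\sigma(|x-a|),\sigma(|x-b|)\big)
\end{equation}
for all $a,b\in A$ and $x\in\R^d$. Define $r_i$ for $i\ge-1$, and $t_i,w_i$ for $i\ge0$, by
$$\sigma(r_i)=2^{-i},\qquad t_i:=r_{i-1}-r_i,\qquad w_i:=2^{-i}/t_i.$$
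Thus $w_i$ is the slope of the chord of $\sigma$ over $[r_i,r_{i-1}]$. By convexity, $\sigma$ is $w_i$-Lipschitz on $[0,r_i]$, and $r_{i-1}\le2r_i$. Since $\sigma^{-1/d}\le2^{i/d}$ on $[r_i,r_{i-1}]$, (ii) gives
\begin{equation}\label{div}
\sum_i2^{i/d}t_i=\infty.
\end{equation}
On the other hand $\sum_i2^{i/d}t_iw_i=\sum_i2^{-i(1-1/d)}<\infty$, so $\liminf w_i=0$.

\subsection{The functions $u_I$ and the sets $C_I$}
For $I\in\II$ let
$$u_I(x):=\max_{a\in A}\Big(\dist(f(a),\R\setminus I)-\sigma(|x-a|)\Big),\qquad C_I:=\{u_I>0\}.$$
The function $u_I$ is locally Lipschitz, and $C_I$ is open and bounded.

\begin{lemma}\label{tents}
The sets $C_I$ form a nested family, and for every $I\in\II_n$:
\begin{enumerate}[(1)]
\item $C_I$ contains a ball of radius $r_{n+1}$;
\item $u_I\ge2^{-n-2}$ on $C_J$, if $J$ is one of the two middle quarters of $I$;
\item $|\nabla u_I|\le w_m$ a.e.\ on $U_m$, for every $m\ge0$.
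\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$, and consider for each $a\in A$ the closed interval with centre $f(a)$ and radius $\sigma(|x-a|)$. Then $x\in C_I$ if and only if $I$ contains one of these intervals. By \eqref{half} any two of them meet. Hence the family is nested.

For (1), take $B(a,r_{n+1})$, where $f(a)$ is the midpoint of $I$. For (2), note that $\dist(t,\R\setminus I)\ge\dist(t,\R\setminus J)+2^{-n-2}$ for every $t\in J$.

For (3), let $x\in U_m$. Then there is a $b\in A$ with $\sigma(|x-b|)<2^{-m-1}$. Let $a$ attain the maximum in the definition of $u_I(x)$. Comparing $a$ with $b$ gives
$$\sigma(|x-a|)-\sigma(|x-b|)\le|f(a)-f(b)|.$$
Together with \eqref{half}, this implies $\sigma(|x-a|)\le2\sigma(|x-b|)<2^{-m}$, that is, $|x-a|<r_m$. So for all $y$ close to $x$,
$$u_I(y)-u_I(x)\ge\sigma(|x-a|)-\sigma(|y-a|)\ge-w_m|y-x|.$$
If $u_I$ is differentiable at $x$, it follows that $|\nabla u_I(x)|\le w_m$.
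\end{proof}

\subsection{Estimating the gradient}
By \eqref{div} we can apply Lemma \ref{select} to these sets $C_I$ and numbers $t_i$, with a small $\eps>0$ depending only on $d$. Let $I\in\II_n$, $V$ and $s_m$ be as in that lemma. By (1) we have $V>0$ and
$$s_{n+2}\le2(t_n+t_{n+1})\le2r_{n-1}\le8r_{n+1}\lesssim V^{1/d}.$$
So if $\eps$ is small, (a) gives $|C_J|\ge V/8$ for every $J\in\II_{n+2}$. By (2), and by \eqref{sob} applied to $\max(u_I,0)$,
\begin{equation}\label{lower}
2^{-n}V^{1-1/d}\lesssim\int_{C_I}|\nabla u_I|.
\end{equation}

We now bound the same integral from above. Given $\lambda>0$, let $m\ge n$ be the first index with $w_m\le\lambda$. By (3) and (b),
$$|\{x\in C_I\colon|\nabla u_I(x)|>\lambda\}|\le|C_I\setminus U_m|\le\eps V^{1-1/d}\sum_{\substack{i\ge n\\ w_i>\lambda}}2^{(i-n)/d}t_i.$$
Integrating over $\lambda\in(0,\infty)$ and using $t_iw_i=2^{-i}$, we get
$$\int_{C_I}|\nabla u_I|\le\eps V^{1-1/d}\sum_{i\ge n}2^{(i-n)/d}\,2^{-i}\lesssim\eps\,2^{-n}V^{1-1/d},$$
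where the series converges because $d\ge2$. For small $\eps$ this contradicts \eqref{lower}, and (i) is proved.\qed

\section{The general geometric result}\label{general}

\subsection{Bounded growth conditions}
In this section there is no $f$ and no $\om$. Instead we are given positive integers $C$ and $q$, a decreasing sequence of positive numbers $r_n\to0$, and numbers $k_{n,m}\gtrsim r_n/r_m$ for $m\ge n$. We put
$$L_{n,m}:=C\,2^{(m-n)/d}/k_{n,m}$$
and assume that
\begin{equation}\label{kk}
\Lambda:=\sup_n\sum_{m\ge n}L_{n,m}<\infty,\qquad L_{n,m}<\tfrac14\ \text{ for all large }m-n.
\end{equation}

Consider a nested family $\{C_I\}$, together with a bounded measurable set $E_{I,j}$ for every $m\ge n$, $I\in\II_n$ and integer $0\le j<k_{n,m}$. The sets $E_{I,j}$ may depend on $m$. Let $D_{I,j}:=B(E_{I,j},r_m)\setminus E_{I,j}$. The first five conditions of \cite{AC} require the following for all $m\ge n$, with $I$ ranging over $\II_n$ and $J$ over $\II_m$.
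\begin{enumerate}
\item[(P1)] Each $B(C_I,r_m)$ meets $B(C_J,r_m)$ for only boundedly many $J$ disjoint from $I$.
\item[(P2)] Each $C_I$ contains a ball of radius $\gtrsim r_n$.
\item[(P3)] $C_I\subset E_{I,j}$ for all $I$ and $j$.
\item[(P4)] Each $C_J$ meets $D_{I,j}$ for at most $C$ pairs $(I,j)$.
\item[(P5)] If $m>n$, each point lies in $D_{I,j}$ for $\lesssim k_{n,m}r_m/r_n$ pairs $(I,j)$.
\end{enumerate}
The last two conditions ask, for every $I\in\II_n$, for nonempty collections $\II_N'\subset\II_N$ of subintervals of $I$, one for each $N\ge n+q$. Whenever $I'\in\II_N'$, $M\ge N+q$ and $j<k_{N,M}$, they must satisfy:
\begin{enumerate}
\item[(P6)] $D_{I',j}\subset C_I$.
\item[(P7)] If $J\in\II_M$ and $C_J$ meets $D_{I',j}$, then $J\in\II_M'$.
\end{enumerate}

\begin{proposition}[{\cite[Proposition 6]{AC}}]\label{propo}
Under the above assumptions on $C$, $q$, $r_n$ and $k_{n,m}$, the following are equivalent:
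\begin{enumerate}
\item[(I)] There are sets $C_I$, $E_{I,j}$ satisfying (P1)--(P7).
\item[(II)] $\sum_n2^{n/d}r_n<\infty$.
\end{enumerate}
\end{proposition}

\begin{remark}
We have spelled out some conventions that are implicit in the statement in \cite{AC}: the sets are bounded and measurable, the family $\{C_I\}$ is nested, and (P1) counts only intervals outside $I$. All of them hold for the sets constructed there, and boundedness and nestedness are used in the proof given there.
\end{remark}

From now on, in connection with Proposition \ref{propo}, implied constants may also depend on $C,q,\Lambda$ and the constants in the conditions above.

\subsection{Capacity}
In place of the minimal perimeter of \cite{AC} we use the classical $1$-capacity (see \cite[Section 4.7]{EG}). For a bounded set $S$, let $\Capa(S)$ be the infimum of $\int|\nabla u|$ over all compactly supported Lipschitz functions $u\colon\R^d\to[0,1]$ that equal $1$ on $S$. It is monotone in $S$.

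\begin{lemma}\label{cap}
For bounded measurable sets $E,S_1,\dots,S_p$ with $p\ge0$, and for $r>0$,
$$|E|^{1-1/d}\lesssim\Capa(E)\le\frac1r\Big|B(E,r)\setminus\Big(E\cup\bigcup_iS_i\Big)\Big|+\sum_i\Capa(S_i).$$
\end{lemma}

\begin{proof}
The first inequality follows from \eqref{sob}. For the second, let $u_0=\max(1-\dist(\cdot,E)/r,0)$, and let $u_i$ be a competitor for $\Capa(S_i)$. Then $u=\max(u_0,\dots,u_p)$ is a competitor for $\Capa(E)$. It equals $1$ on $E\cup\bigcup_iS_i$, so its gradient vanishes a.e.\ there. Elsewhere $|\nabla u|\le r^{-1}\chi_{B(E,r)}+\sum_{i\ge1}|\nabla u_i|$ a.e. Now integrate and take the infimum over the $u_i$.
\end{proof}

\subsection{Proof of (I)$\implies$(II)}
Inequality \eqref{rec} below and the rule for choosing $M$ are taken from \cite[Sections 4.3 and 4.4]{AC}. The iteration that follows them in \cite{AC} is replaced here by taking one supremum.

Assume (I), and suppose that $\sum_n2^{n/d}r_n=\infty$. By increasing $q$ we may assume that $L_{N,M}<1/4$ whenever $M\ge N+q$. Apply Lemma \ref{select} with $t_i=r_{i+q}$ and a small $\eps>0$; no constant below depends on $\eps$. We obtain $I\in\II_n$, $V$ and $s_m$. Let $\II_N'$ be the collections that belong to this $I$, and for $N\ge n+q$ put
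$$a_N:=2^{(N-n)/d}r_N,\qquad T_N:=r_N\sum_{J\in\II_N'}\Capa(C_J).$$
Then $a_{N+1}\le2a_N$ and $\sum_Na_N=\infty$.

The sequence $T_N$ is bounded. Indeed, by Lemma \ref{cap} with $p=0$ and by (P1),
$$T_N\le\sum_{J\in\II_N'}|B(C_J,r_N)|\lesssim|B(C_I,r_0)|.$$
By (P2), $V>0$ and $s_{n+q}\lesssim r_n\lesssim V^{1/d}$. So for small $\eps$, (a) gives $|C_J|\gtrsim V$ for all $J\in\II_{n+q}$. As $\II_{n+q}'\ne\emp$, Lemma \ref{cap} yields
\begin{equation}\label{first}
T_{n+q}\gtrsim a_{n+q}V^{1-1/d}.
\end{equation}

Let $N\ge n+q$ and $M\ge N+q$. For $I'\in\II_N'$ and $j<k_{N,M}$, (P3) and Lemma \ref{cap} give
$$\Capa(C_{I'})\le\Capa(E_{I',j})\le\frac{|D_{I',j}\setminus U_M|}{r_M}+\sum_{\substack{J\in\II_M\\ C_J\cap D_{I',j}\ne\emp}}\Capa(C_J).$$
Sum over $I'$ and $j$, using (P5) and (P6) for the first term on the right, and (P4) and (P7) for the second. With some constant $K$, we get
$$\frac{k_{N,M}}{r_N}\,T_N\le K\frac{k_{N,M}}{r_N}\,|C_I\setminus U_M|+\frac{C}{r_M}\,T_M.$$
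By (b), it follows that
\begin{equation}\label{rec}
T_N\le K\eps s_MV^{1-1/d}+L_{N,M}\frac{a_N}{a_M}\,T_M.
\end{equation}

Now put
$$\beta:=2^q+2\Lambda,\qquad W_N:=\sum_{i=n+q}^{N-1}a_i+\beta a_N,\qquad\tau:=\sup_{N\ge n+q}\frac{T_N}{W_N}.$$
Since $W_N\ge a_{n+q}$, we have $\tau<\infty$. Given $N\ge n+q$, let $M\ge N+q$ be the first index with $a_M>2L_{N,M}a_N$. It exists because $\sum_Ma_M=\infty$ and $\sum_ML_{N,M}\le\Lambda$. We have $a_i\le2^{i-N}a_N$ for $N\le i<N+q$, and $a_i\le2L_{N,i}a_N$ for $N+q\le i<M$. Therefore $\sum_{i=N}^{M-1}a_i\le\beta a_N$, that is,
$$\sum_{i=n+q}^{M-1}a_i\le W_N.$$
This has two consequences. First, since $a_{i+1}\le2a_i$,
$$s_M\le\sum_{i=n+q}^{M+q-1}a_i\lesssim\sum_{i=n+q}^{M-1}a_i\le W_N.$$
Second,
$$L_{N,M}\frac{a_N}{a_M}\,W_M\le\frac12\sum_{i=n+q}^{M-1}a_i+L_{N,M}\beta a_N\le\frac34W_N.$$
Inserting these and $T_M\le\tau W_M$ into \eqref{rec}, we find that
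$$T_N/W_N\le K'\eps V^{1-1/d}+\tfrac34\tau$$
for every $N$, with a constant $K'$. Hence $\tau\le4K'\eps V^{1-1/d}$. But \eqref{first} gives $\tau\ge T_{n+q}/(\beta a_{n+q})\gtrsim V^{1-1/d}$. For small $\eps$ this is a contradiction.\qed

\section{Construction}\label{construction}

\subsection{A product of Cantor sets}\label{cantor}
The next lemma is the construction of \cite[Section 5]{AC}, written as a formula. Its authors point out that it is close to Choquet's.

\begin{lemma}\label{product}
If $v_1,v_2,\ldots>0$ and $\sum_i2^{i/d}v_i<\infty$, then there is a bounded map $F\colon\{0,1\}^{\NN}\to\R^d$ such that $|F(x)-F(y)|\ge v_i$ whenever $i$ is the first index with $x_i\ne y_i$.
\end{lemma}

\begin{proof}
The numbers $\ell_i:=\sum_{p\ge0}2^pv_{i+pd}$ are finite and satisfy $\ell_i=v_i+2\ell_{i+d}$. In particular $\ell_{i+d}\le\ell_i/2$, so $\sum_i\ell_i<\infty$ and
$$\sum_{p\ge1}\ell_{i+pd}\le2\ell_{i+d}=\ell_i-v_i.$$
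Let $e_1,e_2,\ldots$ run cyclically through the standard basis of $\R^d$, and put $F(x)=\sum_ix_i\ell_ie_i$. If $x$ and $y$ first differ at $i$, then the $e_i$-coordinates of $F(x)$ and $F(y)$ differ by at least $\ell_i-\sum_{p\ge1}\ell_{i+pd}\ge v_i$.
\end{proof}

\begin{proof}[Proof of (i)$\implies$(ii) in Theorem \ref{our}]
Suppose that the integral in (ii) converges, and define $v_i$ by $\om(v_i)=2^{1-i}$. Then $v_i\searrow0$, and $\om^{-1/d}\ge2^{(j-1)/d}$ on $[v_{j+1},v_j]$. So
$$\sum_i2^{i/d}v_i=\sum_j(v_j-v_{j+1})\sum_{i\le j}2^{i/d}\lesssim\int_0^{v_1}\om(r)^{-1/d}\,dr<\infty.$$
Take $F$ from Lemma \ref{product}, and identify each $x\in[0,1]$ with one of its binary expansions. If $x$ and $y$ first differ in the $i$-th digit, then
$$|x-y|\le2^{1-i}=\om(v_i)\le\om(|F(x)-F(y)|).$$
Thus $F$ is injective on $[0,1]$. Its inverse has modulus of continuity $\om$ and image $[0,1]$, so (i) fails.
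\end{proof}

\subsection{Proof of (II)$\implies$(I) in Proposition \ref{propo}}\label{reverse}
Put $R_n:=2\sum_{i\ge n}r_i$. By (II), $\sum_n2^{n/d}R_n<\infty$, so we can apply Lemma \ref{product} with $v_n=2R_{n-1}$. For $I\in\II_n$, let $A_I$ be the image under $F$ of the sequences that begin with the $n$ binary digits of $I$. For each $n\ge1$ the sets $B(A_I,R_{n-1})$, $I\in\II_n$, are pairwise disjoint. Define
$$C_I:=B(A_I,R_n),\qquad E_{I,j}:=B(A_I,R_n+jr_n/k_{n,m}).$$
The family $\{C_I\}$ is nested, and (P2) and (P3) are clear.

For $n\ge1$ we have $R_n+2r_n\le R_{n-1}$, so $B(E_{I,j},r_m)\subset B(A_I,R_{n-1})$. This gives (P1), and also (P6) when the collections $\II_N'$ consist of all the subintervals. It shows too that $D_{I,j}$ meets no $C_J$ with $J\in\II_m$, which gives (P4) and (P7). Finally, a point $x$ can lie in $D_{I,j}$ for only one $I\in\II_n$, and then
$$0\le\dist(x,A_I)-R_n-jr_n/k_{n,m}<r_m.$$
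This holds for at most $1+k_{n,m}r_m/r_n\lesssim k_{n,m}r_m/r_n$ values of $j$, which is (P5).\qed

\end{document}
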